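\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defnprop}[thm]{Definition-Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{set}[thm]{Settings}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\ol}{\overline}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Purity on semistable smoothings]
{A short proof of the Hodge decomposition on semistable smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sano showed that the cohomology of a small smoothing of an SNC variety
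without triple intersection has a pure Hodge structure if the monodromy
logarithm identifies the top and bottom graded pieces of the limiting mixed
Hodge structure. In this note, we prove his theorem without choosing a
splitting or a basis and without computing a determinant. After a common
translation, the Hodge filtration and its conjugate converge, and their limits
are opposed by the definition of a mixed Hodge structure. One more paragraph of
linear algebra gives Chen's extension to arbitrary SNC varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smoothing of a normal crossing variety need not be K\"ahler even if all the
components are projective, and its cohomology need not have a Hodge
decomposition. Friedman \cite{Fr} obtained the decomposition for general
Clemens manifolds, and Li \cite{Li} removed the generality assumption for small
smoothings. Sano \cite{Sa}, Chen \cite{Ch} and Lee \cite{Lee} then
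independently found criteria in terms of the monodromy. The purpose of this
note is to give a short proof of the criterion of Sano and Chen.

\begin{set}\label{set:intro}
Let $X=\bigcup X_i$ be a proper simple normal crossing (SNC) variety over
$\bC$. Let $\phi\colon\cX\to\Delta$ be a \emph{semistable smoothing} of $X$:
the total space $\cX$ is a complex manifold, $\Delta$ is a disk, and $\phi$ is
proper, surjective and holomorphic with central fiber $X$. We write
$X_t=\phi^{-1}(t)$.

Fix $k>0$. Let $(H,W_\bullet,F^\bullet)$ be Steenbrink's limiting mixed Hodge
structure in degree $k$, let $\Gr_lH=W_l/W_{l-1}$, and let $N$ be the monodromy
logarithm. We say that $H^k(X_t,\bC)$ is \emph{pure} if its Hodge filtration,
induced by the subcomplexes $\Omega_{X_t}^{\ge p}$ of the de Rham complex,
satisfies
\[
F^pH^k(X_t,\bC)\oplus\ol{F^qH^k(X_t,\bC)}=H^k(X_t,\bC)
\qquad\text{whenever } p+q=k+1 .
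\]
Equivalently, the subspaces $F^p\cap\ol{F^{k-p}}$ of $H^k(X_t,\bC)$ form a pure
Hodge structure of weight $k$ (\cite[(1.2.5)]{De1}).
\end{set}

The main theorem of \cite{Sa} is the following.

\begin{thm}[{\cite[Theorem 1.3]{Sa}}]\label{thm:main}
In Settings \ref{set:intro}, suppose that no three components of $X$ meet and
that $N\colon\Gr_{k+1}H\to\Gr_{k-1}H$ is bijective. Then $H^k(X_t,\bC)$ is pure
for all sufficiently small $t\neq0$.
\end{thm}

Our argument also gives the generalization due to Chen
(\cite[Theorem 1.3 and Section 3]{Ch}), in which $X$ is arbitrary.

\begin{thm}\label{thm:general}
In Settings \ref{set:intro}, suppose that
$N^j\colon\Gr_{k+j}H\to\Gr_{k-j}H$ is bijective for every $j>0$. Then
$H^k(X_t,\bC)$ is pure for all sufficiently small $t\neq0$.
\end{thm}

The proof in \cite{Sa}, which follows \cite{Fr} and \cite{Li}, takes a basis
adapted to Deligne's splitting, to $N$ and to complex conjugation. It extends
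this basis to frames of the Hodge bundles and finds the leading term of their
wedge product with the conjugate frames. The proof in \cite{Ch} rests on
estimates for nilpotent orbits and an unpolarized converse of the nilpotent
orbit theorem. In the polarized case that converse is classical, and is obtained
from real splittings and $SL_2$-orbits (\cite[(3.12), (3.13)]{CKS}).

The difficulty is that the two subspaces in question, written $F^p_z$ and
$\ol{F^q_z}$ with $t=e^{2\pi\sqrt{-1}z}$, may collide as $t\to0$
(Example \ref{eg:rank2}). We avoid measuring the rate of collision by applying
$e^{-\bar zN}$ to both. They then converge to
\[
L^p:=\lim_{w\to\infty}e^{wN}F^p\qquad\text{and}\qquad\ol{F^q}.
\]
On $\Gr_{k+j}H$ the subspace $L^p$ induces $F^{p+j}$, which is a complement of
$\ol{F^q}$ because $\Gr_{k+j}H$ has weight $k+j$. So the two limits are
complementary, and this is an open condition.

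The ingredients have a history. The filtration $L^\bullet$ is the naive, or
reduced, limit of \cite{KP} and \cite{GGR}. For polarized nilpotent orbits, our
formula \eqref{eq:key} for it is known from those papers and goes back to
\cite{CKS}. That the filtration $\sum_jF^{\bullet+j}\cap W_{k+j}$ is opposed to
$\ol{F^\bullet}$ is an observation of Deligne (see \cite{De2},
\cite[Section 3]{FP}). Playing the exponential decay of $t$ against the
polynomial growth of $e^{wN}$ has been standard since \cite{Sch}. What we add is
the remark that these ideas together give purity at once, along with a direct
derivation of \eqref{eq:key} which needs no polarization. The Hodge--Riemann
relations and signature formulas of \cite{Sa} and \cite{Ch} are separate results
and are not treated here.

Section 2 recalls the limiting mixed Hodge structure. Section 3 contains the
proofs, and Section 4 illustrates them in rank two.

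\section{Preliminaries}

Let $\fH$ be the upper half plane, which covers $\Delta\setminus\{0\}$ by
$z\mapsto t=e^{2\pi\sqrt{-1}z}$. We shrink $\Delta$, and $\fH$ accordingly,
whenever necessary. We regard $H$ as the space of sections of the pull-back of
$R^k\phi_*\bC$ to $\fH$. Each $z$ gives an isomorphism $H\simeq H^k(X_t,\bC)$
which commutes with complex conjugation. Let $F^\bullet_z$ be the filtration on
$H$ corresponding to the Hodge filtration of $X_t$. We normalize the monodromy
$T$ by $F^\bullet_{z+1}=TF^\bullet_z$. The opposite convention changes the sign
of $N=\log T$, which does not affect the hypotheses of the theorems.

For a subspace $V\subset H$, let $\Gr_lV$ be the image of $V\cap W_l$ in
$\Gr_lH$. Thus $\dim V=\sum_l\dim\Gr_lV$.

Our only geometric input is Steenbrink's construction of the objects in
Settings \ref{set:intro}. It is also the starting point of \cite{Fr},
\cite{Li}, \cite{Sa} and \cite{Ch}, and it holds whether or not $H^k(X_t,\bC)$
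is pure.

\begin{thm}[{\cite{St}, \cite[Section 11.2]{PS}}]\label{thm:St}
In Settings \ref{set:intro}, the following hold.
\begin{enumerate}
\item[(i)] $T$ is unipotent, so $N$ is real and nilpotent. For each $p$, the map
\[
t\mapsto\Psi^p(t):=e^{-zN}F^p_z
\]
to a Grassmannian of $H$ extends holomorphically over $t=0$, with
$\Psi^p(0)=F^p$.
\item[(ii)] $(H,W_\bullet,F^\bullet)$ is a mixed Hodge structure. In other
words, the finite filtration $W_\bullet$ is real and
\begin{equation}\label{eq:MHS}
\Gr_lF^a\oplus\Gr_l\ol{F^b}=\Gr_lH\qquad\text{whenever }a+b=l+1 .
\end{equation}
Moreover, $NW_l\subset W_{l-2}$ and $NF^a\subset F^{a-1}$.
\item[(iii)] If no three components of $X$ meet, then $W_{k-2}=0$ and
$W_{k+1}=H$.
\end{enumerate}
\end{thm}

Item (i) says that the Hodge bundles extend to subbundles of Deligne's canonical
extension, which is trivialized by the sections $e^{zN}v$ with $v\in H$; see
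\cite[11.18, 11.19, 11.23, 11.24]{PS}. For (ii), see \cite[11.22, 11.28]{PS}.
Item (iii) is read off from the weight spectral sequence \cite[11.23]{PS}, in
which only intersections of at least $|j|+1$ components contribute to
$\Gr_{k+j}H$.

\begin{defnprop}\label{def:L}
The limit $L^p:=\lim_{w\to\infty}e^{wN}F^p$, where $w\in\bC$, exists in the
Grassmannian. In particular $\dim L^p=\dim F^p$, and $L^p$ contains every limit
of vectors $v_w\in e^{wN}F^p$ as $w\to\infty$.
\end{defnprop}

\begin{proof}
Since $N$ is nilpotent, the Pl\"ucker coordinates of $e^{wN}F^p$ are polynomials
in $w$. Hence $w\mapsto e^{wN}F^p$ extends to $\bP^1$. The last assertion holds
because the incidence of a vector and a subspace is a closed condition.
\end{proof}

\section{Proof of Theorems}

\subsection{Passing to the limit}

\begin{prop}\label{prop:limit}
Let $p+q=k+1$ and suppose that
\begin{equation}\label{eq:key}
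\Gr_{k+j}L^p=\Gr_{k+j}F^{p+j}\qquad\text{for all }j .
\end{equation}
Then $F^p_z\oplus\ol{F^q_z}=H$ whenever $|t|$ is sufficiently small.
\end{prop}

\begin{proof}
By \eqref{eq:key} and \eqref{eq:MHS}, the subspaces $L^p$ and $\ol{F^q}$ induce
complementary subspaces of each $\Gr_lH$. So their dimensions add up to
$\dim H$, and their sum contains every $W_l$ by induction on $l$. Hence
$L^p\oplus\ol{F^q}=H$.

Put $w=z-\bar z$, so that $|t|=e^{-\pi|w|}$. As $N$ is real, the automorphism
$e^{-\bar zN}$ of $H$ takes the pair $(F^p_z,\ol{F^q_z})$ to
\[
\bigl(e^{wN}\Psi^p(t),\ \ol{\Psi^q(t)}\bigr).
\]
Being complementary is an open condition, so it suffices to show that this pair
tends to $(L^p,\ol{F^q})$ as $t\to0$. For the second member this is
Theorem \ref{thm:St}(i). For the first, write $\Psi^p(t)$ as a graph over
$F^p$, say $\Psi^p(t)=(1+A(t))F^p$ with $A(t)\in\End(H)$ holomorphic and
$A(0)=0$. Then
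\[
e^{wN}\Psi^p(t)=\bigl(1+e^{wN}A(t)e^{-wN}\bigr)\,e^{wN}F^p\longrightarrow L^p,
\]
since $A(t)=O(e^{-\pi|w|})$ while $e^{\pm wN}$ are polynomials in $w$.
\end{proof}

Purity involves only the finitely many values $1\le p\le k$. Both theorems are
therefore reduced to \eqref{eq:key}.

\subsection{The case without triple intersection}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:St}(ii) and (iii), we have $NW_k=0$ and $N^2=0$, so
$e^{wN}=1+wN$. The formulas
\begin{align*}
v&=e^{wN}(v-wNv) && (v\in F^{p+1}),\\
v&=e^{wN}v && (v\in F^p\cap W_k),\\
Nv&=\lim_{w\to\infty}e^{wN}(v/w) && (v\in F^p),
\end{align*}
in each of which $e^{wN}$ is applied to a vector of $F^p$, show that
\begin{equation}\label{eq:three}
L^p\supset F^{p+1}+(F^p\cap W_k)+NF^p .
\end{equation}
The map $N\colon H/W_k\to W_{k-1}$ is a bijective morphism of Hodge structures
of type $(-1,-1)$. It is therefore bijective on each Hodge component, and gives
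\begin{equation}\label{eq:iso}
N\colon\Gr_{k+1}F^a\xrightarrow{\ \sim\ }\Gr_{k-1}F^{a-1}
\qquad\text{for all }a .
\end{equation}
In particular $NF^p=\Gr_{k-1}F^{p-1}$. Hence the three terms of
\eqref{eq:three} give
\[
\Gr_{k+j}L^p\supset\Gr_{k+j}F^{p+j}\qquad\text{for }j=1,0,-1,
\]
respectively. By \eqref{eq:iso}, the right-hand side has the same dimension as
$\Gr_{k-j}F^p$. Summed over $j$, the dimensions on both sides thus equal
$\dim F^p=\dim L^p$, so the three inclusions are equalities. The other graded
pieces of $H$ vanish. This proves \eqref{eq:key}, and Proposition
\ref{prop:limit} gives the theorem.
\end{proof}

\subsection{The general case}

For Theorem \ref{thm:general} we use Deligne's bigrading
$H=\bigoplus I^{a,b}$ (\cite[Lemma-Definition 3.4]{PS}). It satisfies
\[
F^p=\bigoplus_{a\ge p}I^{a,b},\qquad W_l=\bigoplus_{a+b\le l}I^{a,b},\qquad
NI^{a,b}\subset I^{a-1,b-1},
\]
the last by functoriality. Its behavior under conjugation plays no role, since
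conjugation does not occur in \eqref{eq:key}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $H_j=\bigoplus_{a+b=k+j}I^{a,b}$. By hypothesis $N^j\colon H_j\to H_{-j}$ is
bijective for $j\ge0$. So we have the usual Lefschetz decomposition
\[
H=\bigoplus_{0\le i\le m}N^iP_m,\qquad P_m:=H_m\cap\Ker N^{m+1},
\]
and each $P_m$ is bigraded. Choosing bihomogeneous bases of the $P_m$, we write
$H$ as a direct sum of Jordan blocks
\[
V=\langle v,Nv,\dots,N^mv\rangle,\qquad 0\ne v\in P_m\cap I^{a,b}.
\]
This decomposition is compatible with $F^\bullet$, $W_\bullet$ and $N$, hence
with the formation of $L^p$. So we may check \eqref{eq:key} on one block $V$.

For $s\in\bC$ we have $e^{sN}L^p=\lim_we^{(s+w)N}F^p=L^p$, so $L^p$ is
$N$-stable. A Jordan block has exactly one $N$-stable subspace of each
dimension $\le m+1$. Now $L^p\cap V$ has the same dimension as
$F^p\cap V=\langle N^iv\mid i\le a-p\rangle$, where $i$ runs through
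$0,\dots,m$. Therefore
\[
L^p\cap V=\langle N^iv\mid m-i\le a-p\rangle .
\]
The vector $N^iv\in I^{a-i,b-i}$ has weight $k+j$ with $j=m-2i$. The inequality
$m-i\le a-p$ reads $a-i\ge p+j$, that is, $N^iv\in F^{p+j}$. This proves
\eqref{eq:key}, and Proposition \ref{prop:limit} gives the theorem.
\end{proof}

\begin{rem}
The Hodge--de Rham spectral sequence of $X_t$ degenerates at $E_1$ for small
$t\ne0$ (\cite[11.24]{PS}). Hence, if the hypothesis of Theorem \ref{thm:main}
or \ref{thm:general} holds in every degree, then $X_t$ satisfies the
$\partial\bar\partial$-lemma for small $t\neq0$, by \cite[(5.21)]{DGMS}.
\end{rem}

\section{An example}

\begin{eg}\label{eg:rank2}
We consider the smallest linear algebra data of the kind described in Theorem
\ref{thm:St}. Let $k=p=q=1$ and let $H$ have a real basis $e,f$. Put
\[
W_0=W_1=\bC f,\quad W_2=H,\quad Ne=\nu f,\quad Nf=0,\quad
\Psi^1(t)=\bC(e+tf),
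\]
where $\nu\in\bR$. Then $F^1_z=\bC\bigl(e+(t+\nu z)f\bigr)$.

Suppose that $\nu\ne0$, as for a nodal degeneration of elliptic curves. The
lines $F^1_z$ and $\ol{F^1_z}$ both tend to $\bC f$, and the lines $\Psi^1(t)$
and $\ol{\Psi^1(t)}$ both tend to $\bC e$. So neither limit detects purity. On
the other hand,
\[
e^{-\bar zN}F^1_z=\bC\bigl(e+(t+\nu w)f\bigr)\to\bC f=L^1,\qquad
e^{-\bar zN}\ol{F^1_z}=\bC(e+\bar tf)\to\bC e=\ol{F^1},
\]
where $w=z-\bar z$, and these two limits are complementary.

If $\nu=0$, then the hypothesis on $N$ fails and $L^1=\ol{F^1}$. In this case
$F^1_z=\ol{F^1_z}$ for every real $t\ne0$.
\end{eg}

\end{document}
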